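\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bY}{\mathbf Y}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{Energy cascade by arbitrarily weak vortex stirring in a spinor Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zero line of a quadrupole magnetic field pins a vortex in a trapped spinor condensate. We prove that moving this line can send an unbounded amount of energy to arbitrarily small length scales, however small the motion. The result holds for the full 3D Gross-Pitaevskii equations, for every nonzero spin and field gradient, every repulsive rotation-invariant contact interaction, and every initial state of finite energy. A smooth stirring that fades to zero is enough, and bounded random stirring succeeds with probability one. If the line follows the center of mass, it is the internal energy that grows without bound. The proof shows that no state can resist a gain of angular momentum. We do not derive a spectral exponent.
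\end{abstract}

\maketitle

In Kolmogorov's picture of turbulence, energy supplied at large scales is carried to ever smaller ones \cite{K41}. Ultracold gases have become a testing ground for this idea \cite{Henn,Navon}; see Ref.~\cite{Review} for a review. In spinor Bose-Einstein condensates the energy can be supplied by a magnetic field. Magnetically driven stationary turbulence has been observed \cite{Hong}, and so, recently, has evidence of a direct cascade of spin energy \cite{Lee}.

A very economical drive was proposed by Villase\~nor, Zamora-Zamora, Bernal and Romero-Roch\'in \cite{VZBR}. A quadrupole field creates a vortex on the line where it vanishes \cite{OnDemand}, and this line is shaken. Their Gross-Pitaevskii (GP) simulations, for spin $1/2$ and one interaction strength, showed continued energy absorption and a range of Kolmogorov scaling. They also reported thresholds in amplitude and frequency. A simulation of finite duration on a finite grid cannot decide whether the transfer to small scales goes on indefinitely, or whether an amplitude threshold is intrinsic to the mechanism. Here we show that, once the waveform of the stirring is left free, the transfer is unbounded and there is no amplitude threshold.

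The rigorous results we know of concern one-component equations. Nersesyan proved that random forcing makes Sobolev norms unbounded in the linear Schr\"odinger equation \cite{Nersesyan}. Duca and Nersesyan extended this to the nonlinear equation on a torus \cite{DN}. Their proof uses pulses of large amplitude, and in 3D it concerns the norms $H^s$ with $s>2$, which are stronger than the energy norm. Chabert, following Faou and Rapha\"el \cite{FR}, constructed in a 2D trap one solution, and a decaying potential tailored to it, with logarithmically growing energy \cite{Chabert}. Large but finite growth of Sobolev norms in a static potential was obtained in Ref.~\cite{BGL}. Our theorem concerns the energy itself, covers all initial states in 3D, and uses an arbitrarily weak drive that is uniform in space and acts only on the spin.

We set $\hbar=m=\omega=1$ and consider a condensate of spin $f\ge1/2$, with spin matrices $F_1,F_2,F_3$ and normalized wave function $\psi$,
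\begin{equation}
i\partial_t\psi=\Big[h-\kappa\sum_{j=1,2}\big(x_j-Y_j(t)\big)F_j\Big]\psi+\mathcal N(\psi),
\qquad h=\tfrac12(p^2+r^2).
\label{GP}
\end{equation}
The gradient $\kappa>0$ is constant, and $\bY(t)$ is the position of the zero line. The interaction is $\mathcal N=\partial\mathcal V/\partial\psi^\dagger$, where $\mathcal V\ge0$ is any homogeneous quartic polynomial invariant under phase changes and spin rotations. After the two components are interchanged, the model of Ref.~\cite{VZBR} is the case $f=1/2$, $\kappa=2$, $\mathcal V=\frac g2|\psi|^4$, $\bY=(0,y_0\sin\Omega t)$. States of finite energy form the space $\Sigma$ with norm $\|\psi\|_2+\|\nabla\psi\|_2+\|\br\psi\|_2$.

Write $\av A=\int\psi^\dagger A\psi\,d^3r$, and let $\mathbf X=\av\br$, $\mathbf P=\av{\mathbf p}$, $\bS=\av\bF$. We treat two ways of stirring at once:
\begin{equation}
Y_j=cX_j+u_j(t)/\kappa,\qquad c=0\ \text{or}\ 1 .
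\label{stir}
\end{equation}
For $c=0$ the line is displaced from the trap axis, as in Ref.~\cite{VZBR}. For $c=1$ it is displaced from the center of the cloud. With $\tilde\br=\br-c\mathbf X$, $\tilde{\mathbf p}=\mathbf p-c\mathbf P$ and $M=\tilde x_1F_1+\tilde x_2F_2$, the Zeeman term in Eq.~(\ref{GP}) is $-\kappa M+\bu\cdot\bF$, where $\bu=(u_1,u_2)$. The energy and angular momentum are
\begin{equation}
E=\tfrac12\av{\tilde p^2+\tilde r^2}-\kappa\av M+\int\mathcal V\,d^3r,
\qquad
J=\av{\tilde x_1\tilde p_2-\tilde x_2\tilde p_1+F_3}.
\label{EJ}
\end{equation}
For $c=1$ these are internal quantities, from which rigid motion of the cloud has been removed. They obey
\begin{equation}
\frac{d}{dt}(E+\bu\cdot\bS)=\dot\bu\cdot\bS,\qquad
\dot J=\bu\times\bS\equiv u_1S_2-u_2S_1 .
\label{balance}
\end{equation}
Since $\kappa|\av M|\le\frac14\av{\tilde r^2}+\kappa^2f^2$, we also have
\begin{equation}
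\av{\tilde p^2+\tilde r^2}\le4(E+\kappa^2f^2),\qquad |J|\le2(E+\kappa^2f^2)+f .
\label{coercive}
\end{equation}

We consider three kinds of stirring: (I) designed, (II) random, and (III) monochromatic. Let $\mathcal C$ be the space of smooth $\mathbb R^2$-valued functions of time that vanish outside $[0,1]$, and put $\|\bu\|_{C^m}=\sum_{l\le m}\sup|\bu^{(l)}|$.

\medskip
\noindent{\bf Theorem.} {\it Fix any $f$, $\kappa$, $\mathcal V$ and $c$ as above, any normalized $\psi_0\in\Sigma$, and any $\epsilon>0$.

{\rm(I)} There is a smooth $\bu$ with $|\bu|+|\dot\bu|\le\epsilon$, tending to zero with all its derivatives, for which $E(t)\to\infty$.

{\rm(II)} Let $\mathbf w_1,\mathbf w_2,\ldots\in\mathcal C$ span a dense subspace of $L^1((0,1),\mathbb R^2)$, with $\sum_m\|\mathbf w_m\|_{C^1}\le\epsilon$. For $n=0,1,\ldots$ and $0\le t\le1$ set
\[
\bu(n+t)=\sum_m\xi_{nm}\mathbf w_m(t),
\]
where the $\xi_{nm}$ are independent and uniform on $[-1,1]$. For each $E_*$, the probability that $E(n)\le E_*$ for all $n\le N$ decays exponentially in $N$, uniformly in $\psi_0$. In particular, $\limsup_{t\to\infty}E(t)=\infty$ almost surely.

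In both cases, for every wavenumber $k$, the kinetic energy carried by the modes with $|\tilde{\mathbf p}|>k$ is unbounded in time.

{\rm(III)} For $c=0$ the energy stays bounded, whatever the amplitude, if $\ddot\bY+\bY=0$, or if $\bY=y_0(\cos\Omega t,\sin\Omega t)$ with $|\Omega|<1$.}
\medskip

In case (II) the $\mathbf w_m$ may be windowed tones along the two axes, with rapidly decreasing amplitudes. For $c=0$ this protocol uses no knowledge of the state or of the parameters. Case (III) shows that the waveform cannot be arbitrary: shaking at the trap frequency gives no sustained heating at all. For $c=0$, part of the energy may reside in sloshing of the whole cloud. This is why we include $c=1$, where sloshing does not count. In the frame of the center of mass, $c=1$ amounts to keeping the line within $\epsilon/\kappa$ of a fixed axis and shifting the trap center by $-\kappa(S_1,S_2,0)$, a distance of at most $\kappa f$.

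The usual argument for heating is not available. A scalar potential $U$ has the nonnegative double commutator $[U,[h,U]]=|\nabla U|^2$, which is the $f$-sum rule. Our drive is a global spin rotation, and it leaves the kinetic, trap and interaction energies unchanged. Its double commutator, $[F_2,[-\kappa M,F_2]]=\kappa\tilde x_1F_1$, can have either sign.

We therefore work with angular momentum. Let $G(\psi_0,\bu)=\int_0^1\bu\times\bS\,dt$ be the gain of $J$ in unit time. Adapting a term of Pusz and Woronowicz \cite{PW}, call a state passive if no weak drive increases $J$. The main step is that passive states do not exist.

\medskip
\noindent{\bf Lemma.} {\it Let $\mathcal D\subset\mathcal C$ be a subspace that is dense in $L^1((0,1),\mathbb R^2)$. For every normalized $\psi_0\in\Sigma$ there is $\bu\in\mathcal D$ such that $G(\psi_0,b\bu)>0$ for arbitrarily small real $b$.}
\medskip

The complete proof is in the Supplemental Material. In outline, a short wiggle of the line kicks the atoms with $\tilde x_1F_3$ or $\tilde x_2F_3$. These operators commute, and this forces the second-order gain of a passive state to vanish for all drives of zero mean. The spin dipole $\av{\tilde x_jF_3}$ then has no linear response. Its time derivative is a spin current plus a precession term, so their responses must cancel. At fourth order, a fast pulse briefly reduces the effective gradient, and passivity forces the response of the precession term to vanish separately. But the response of the spin current is fixed by $[x,p]=i$ and cannot vanish.

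We now deduce the Theorem. The set
\[
\mathcal K_R=\{\psi:\|\psi\|_2=1,\ \|\psi\|_\Sigma\le R\}
\]
is compact in $L^2$. By property (c) of the Supplemental Material, $G$ is continuous in the $L^2\times L^1$ metric for $\psi\in\mathcal K_R$ and $\|\bu\|_{C^1}\le\epsilon$. If $c=0$, Eq.~(\ref{coercive}) places all states with $E\le E_*$ in some $\mathcal K_R$. If $c=1$, the same is true after a transformation
\begin{equation}
\psi(\br,t)\mapsto e^{i\dot{\mathbf a}\cdot(\br-\mathbf a/2)}\psi(\br-\mathbf a,t),\qquad\ddot{\mathbf a}+\mathbf a=0,
\label{Kohn}
\end{equation}
that brings $\mathbf X$ and $\mathbf P$ to zero at the start of the step. For $c=1$ this transformation maps solutions to solutions and preserves $E$, $J$ and $G$.

For case (I), let $\mathcal B_m=\{\bu\in\mathcal C:\|\bu\|_{C^m}\le\epsilon/m\}$. The function $\sup_{\bu\in\mathcal B_m}G(\psi,\bu)$ is positive by the Lemma, and it is lower semicontinuous on $\mathcal K_R$. It is therefore bounded below on $\{E\le m\}$ by some $\gamma_m>0$. At each integer time $n$, let $m$ be the least positive integer with $E(n)\le m$, and apply a drive from $\mathcal B_m$ that gains at least $\gamma_m/2$. Then $J(n)$ increases. If some $m$ occurred infinitely often, $J$ would diverge along times at which $E\le m$, contradicting Eq.~(\ref{coercive}). Hence $m\to\infty$, so the drive fades and $E(n)\to\infty$. By Eq.~(\ref{balance}), $E$ differs from $E(n)$ by at most $f\epsilon$ during a step. Thus $E(t)\to\infty$.

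For case (II) we use a compactness and Markov argument, as in Refs.~\cite{Nersesyan,DN}. Apply the Lemma to the span of the $\mathbf w_m$. Small multiples of any element of this span lie in the support of the random drive. By continuity and a finite covering of $\mathcal K_R$, there are $\gamma,q>0$ such that every state with $E\le E_*$ gains at least $\gamma$ with probability at least $q$. Choose $N_0$ so that $N_0\gamma$ exceeds twice the bound (\ref{coercive}) on $|J|$. Then $N_0$ consecutive gains are incompatible with staying in $\{E\le E_*\}$. The probability of staying for $lN_0$ steps is at most $(1-q^{N_0})^l$.

To see that the energy reaches small scales, let $\mathcal I=\av{\tilde r^2}$. The virial identity is
\begin{equation}
\ddot{\mathcal I}=2\av{\tilde p^2}-2\mathcal I+2\kappa\av M+6\int\mathcal V\,d^3r,
\qquad|\dot{\mathcal I}|\le2\sqrt{\mathcal I\av{\tilde p^2}} .
\label{virial}
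\end{equation}
Suppose $\av{\tilde p^2}\le C_0$ on a unit time interval. There $\int\mathcal V$ is bounded, by the Sobolev inequality, and $\sqrt{\mathcal I}$ varies by at most $\sqrt{C_0}$. Integrating Eq.~(\ref{virial}) gives $\min\mathcal I\le C(1+\max\sqrt{\mathcal I})$. So $\mathcal I$, and with it $E$, is bounded in terms of $C_0$. Unbounded $E$ therefore implies unbounded kinetic energy. The modes with $|\tilde{\mathbf p}|\le k$ hold at most $k^2/2$ of it, so the remainder lies beyond $k$.

Case (III) is elementary. If $\ddot\bY+\bY=0$, the map (\ref{Kohn}) with $\mathbf a=\bY$ sends unstirred solutions to stirred ones, and the energy stays bounded. This is Dobson's harmonic potential theorem \cite{Dobson}. For circular stirring, Eq.~(\ref{balance}) shows that $E+\bu\cdot\bS-\Omega J$ is conserved. This quantity is at least $\frac12(1-|\Omega|)\av{p^2+r^2}-\kappa f\av{r^2}^{1/2}-C$. For $|\Omega|<1$ it bounds $\av{p^2+r^2}$, hence $J$ and $E$. This completes the proof.

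In summary, the stirring mechanism of Ref.~\cite{VZBR} can drive energy past every length scale, from any state and at any amplitude. No finite wavenumber is a permanent bottleneck. The theorem has limits. It gives no lower bound on the rate of growth, which is at most linear by Eq.~(\ref{balance}). It does not count vortices or establish the $5/3$ law. It uses displacements in both transverse directions and a range of frequencies, so it leaves open the long-time behavior under the particular sinusoid simulated in Ref.~\cite{VZBR}.

\newpage
\centerline{\bf\Large Supplemental Material}

\medskip
{\bf Existence and estimates}

Put $H_0=h-\kappa(x_1F_1+x_2F_2)$ and $\mathcal R(\psi)=\mathcal N(\psi)+c\kappa(X_1F_1+X_2F_2)\psi$. The equation is
\[
i\partial_t\psi=H_0\psi+\bu\cdot\bF\psi+\mathcal R(\psi).
\]
The linear potential is infinitesimally bounded relative to $h$. Hence $H_0$ is self-adjoint with form domain $\Sigma$, and $e^{-itH_0}$ is a bounded, strongly continuous group on $\Sigma$. We first show that
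\begin{equation}
\|e^{-itH_0}\|_{L^1\to L^\infty}\le C|t|^{-3/2},\qquad0<|t|\le1,
\label{disp}
\end{equation}
using a matrix version of the complex scaling of Doss \cite{Doss}.

By duality we may take $t>0$. Let $\nu=t/n$, and consider the Trotter product $(e^{i\nu\kappa(x_1F_1+x_2F_2)}e^{-i\nu h})^n$. Write each $e^{-i\nu h}$ with Mehler's kernel $\mathsf K_\nu$. The total phase is quadratic in the $n-1$ intermediate points and is stationary on a real path $\bar\br_l$. For each coordinate its Hessian $\mathsf A$ is tridiagonal, with $2\cot\nu$ on the diagonal and $-1/\sin\nu$ beside it. This matrix is positive definite because $t<\pi$, and
\[
(\mathsf A^{-1})_{ll}=\sin(l\nu)\sin(t-l\nu)/\sin t\le1 .
\]
The spin factors are entire functions of exponential type, so we may rotate the deviations from the path by $e^{i\pi/4}$. To justify this, give $\nu$ a small negative imaginary part in the Mehler factors, which makes the integrals absolutely convergent, and remove it afterwards. The kernel of the product becomes
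\[
\mathsf K_t(\br,\br')\;\mathbb E\prod_{l=n}^{1}
\exp\Big[i\nu\kappa\sum_{j=1,2}\big(\bar x_{l,j}+e^{i\pi/4}g_{l,j}\big)F_j\Big].
\]
Here $\mathbf g_l$ is a centered real Gaussian path with covariance $\mathsf A^{-1}$ in each coordinate, and $\mathbf g_n=0$. For Hermitian $A$ one has $\|e^{iA+B}\|\le e^{\|B\|}$. By this and Jensen's inequality, the norm of the expectation is at most
\[
\mathbb E\,e^{\nu\kappa f\sum_l|\mathbf g_l|}\le\max_l\mathbb E\,e^{t\kappa f|\mathbf g_l|}\le C,
\]
uniformly in $n,\br,\br'$. Since $|\mathsf K_t|\le Ct^{-3/2}$, Trotter's formula gives Eq.~(\ref{disp}).

A unitary group obeying Eq.~(\ref{disp}) maps $L^2$ boundedly into $L^{8/3}([0,1],L^4)$ \cite{KT}. The gradient of a linear solution solves the same equation with a source whose $L^2$ norm is bounded by the $\Sigma$ norm of the solution. Also $W^{1,4}(\mathbb R^3)\subset L^\infty$. Thus, for intervals $|I|\le1$, the group maps $\Sigma$ boundedly into
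\[
\mathcal X=C(I,\Sigma)\cap L^{8/3}(I,L^\infty).
\]
The term $\mathcal R$ is trilinear in $(\psi,\psi^\dagger,\psi)$, and H\"older's inequality gives
\begin{align}
\|\mathcal R(\psi_1,\psi_2,\psi_3)\|_{L^1\Sigma}
&\le C|I|^{1/4}\|\psi_1\|_{\mathcal X}\|\psi_2\|_{\mathcal X}\|\psi_3\|_{\mathcal X},\label{tri1}\\
\|\mathcal R(\psi_1,\psi_2,\psi_3)\|_{L^1L^2}
&\le C|I|^{1/4}\|\psi_1\|_{L^\infty L^2}\|\psi_2\|_{\mathcal X}\|\psi_3\|_{\mathcal X}.\label{tri2}
\end{align}
In Eq.~(\ref{tri2}) the $L^2$ norm may be placed on any one of the three factors. By Eq.~(\ref{tri1}), Duhamel's formula is a contraction in $\mathcal X$ when $|I|$ and $\|\bu\|_{L^1(I)}$ are small.

For data in the domain of $h$, this regularity persists, and direct differentiation gives Eqs.~(\ref{balance}) and (\ref{virial}). If $Z$ denotes the Zeeman matrix, it also gives
\begin{equation}
\dot S_l=\av{i[Z,F_l]},\qquad
\frac d{dt}\av{\tilde x_jF_l}=\av{\tilde p_jF_l}+\av{i[Z,\tilde x_jF_l]},\qquad
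\dot J=\av{i[Z,\hat J]},
\label{Ehr}
\end{equation}
where $\hat J$ is the operator in Eq.~(\ref{EJ}). The interaction drops out because it conserves the local density and spin density, as well as the total momentum and angular momentum. These identities extend to data in $\Sigma$ by continuity. We will use three consequences of this construction.

(a) For real $\bu\in C^1$ the solution is global. Its $\mathcal X$ norm on $[0,1]$ is bounded in terms of $\|\psi_0\|_\Sigma$ and $\|\bu\|_{C^1}$. This follows from Eqs.~(\ref{balance}) and (\ref{coercive}), together with $\ddot X_j+X_j=\kappa S_j$ for $j=1,2$ and $\ddot X_3+X_3=0$.

(b) Treat $\psi$ and $\psi^\dagger$ as independent unknowns, so that the fixed-point equation is polynomial. Finitely many local steps around the undriven solution give $\varrho>0$ with the following property. For complex $\bu$ with $\|\bu\|_{L^1}<\varrho$, the solution exists on $[0,1]$, is uniformly bounded in $\mathcal X$, and is holomorphic in $\bu$. The identities above persist by analytic continuation, with $\av{\cdot}$ read as a bilinear expression. Formulas for $\psi^\dagger$ are the formal adjoints of those for $\psi$ and will not be written.

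(c) Consider solutions bounded in $\mathcal X$, with drives bounded in $L^1$. By Eq.~(\ref{tri1}), they depend continuously in $\mathcal X$ on their initial values in $\Sigma$. By Eq.~(\ref{tri2}), they are Lipschitz in $L^\infty L^2$ with respect to initial values in $L^2$, drives in $L^1$, and added sources in $L^1L^2$. Likewise, the linearized equation has a bounded, strongly continuous propagator on $L^2$.

\medskip
{\bf Response to short pulses}

Define $B_j=\tilde x_jF_3$ and $Q=\tilde x_1F_2+\tilde x_2F_1$. While $\bu=0$, Eq.~(\ref{Ehr}) gives $\dot S_1=-\kappa\av{B_2}$, $\dot S_2=\kappa\av{B_1}$, and
\begin{equation}
\frac d{dt}\av{B_j}=\av{\tilde p_jF_3}-\kappa\av{i[M,B_j]}.
\label{dipole}
\end{equation}
For any test function $\boldsymbol\theta$ supported where the solution is undriven, it follows that
\begin{equation}
\int\dot{\boldsymbol\theta}\times\bS\,dt=-\kappa\int\boldsymbol\theta\cdot\av{\mathbf B}\,dt .
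\label{probe}
\end{equation}

For a drive $\bu=\dot\theta(t)\be_j$ along one axis, set $\phi=e^{i\theta F_j}\psi$ and $j'=3-j$. Then $\phi$ solves the equation with Zeeman matrix $-\kappa M+D_j(\theta)$, and $dJ(\phi)/dt=\av{T_j(\theta)}_\phi$, where
\begin{align}
D_j(\theta)&=\kappa(1-\cos\theta)\,\tilde x_{j'}F_{j'}-(-1)^j\kappa\sin\theta\,B_{j'},\label{D}\\
T_j(\theta)&=i[D_j,\hat J]=-\kappa\sin\theta\,B_j+(-1)^j\kappa(1-\cos\theta)\,Q.\label{T}
\end{align}
When $\theta$ returns to zero, $\phi$ and $\psi$ coincide again.

Let $\psi^0$ be the undriven solution. Take $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and put $\theta_{s,\tau}(t)=\tau^{-1}\chi((t-s)/\tau)$. For the drive $b\dot\theta_{s,\tau}\be_j$, the derivative $\partial_b\phi$ at $b=0$ solves the linearized equation with source $-(-1)^j\kappa\theta_{s,\tau}B_{j'}\psi^0$. The function $B_{j'}\psi^0$ is continuous in time with values in $L^2$. By (c), as $\tau\to0$,
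\begin{equation}
\partial_b\phi(t)=i(-1)^j\kappa\Big(\int_0^t\theta_{s,\tau}\Big)B_{j'}\psi^0(s)+o(1)
\quad\text{in }L^2,
\label{kick}
\end{equation}
uniformly in $s$ and in $t\in[s,s+2\tau]$.

\medskip
{\bf Proof of the Lemma}

Suppose, to the contrary, that for each $\bu\in\mathcal D$ we have $G(\psi_0,b\bu)\le0$ for all small real $b$. By (b), $G=\sum_{n\ge1}G_n$, where $G_n$ is a continuous homogeneous polynomial of degree $n$ on $L^1$. Then $G_1=0$ and $G_2\le0$ on $\mathcal D$, and hence on all real drives. Let $\mathcal Z\subset L^1$ be the subspace of real drives with zero mean. We exploit the degeneracy of $G_2$ on $\mathcal Z$, in the spirit of the higher-order conditions of optimal control \cite{Krener}.

\medskip
{\it Step 1: the second order vanishes on $\mathcal Z$.} Expanding Eq.~(\ref{T}) with $\theta=\theta_{s,\tau}$ gives
\[
G_2(\dot\theta\be_j)=-\kappa\int\theta\,\partial_b\av{B_j}_\phi\,dt
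+(-1)^j\frac\kappa2\int\theta^2\av Q_{\psi^0}\,dt .
\]
The first variation of $\av{B_j}$ is continuous for variations in $L^2$. It vanishes in the direction $iB_{j'}\psi^0$, because $B_{j'}$ commutes with $B_j$ and with $x_j$. By Eq.~(\ref{kick}), the first integral therefore tends to zero. The second term cancels in the sum over $j$. Both numbers $G_2(\dot\theta\be_j)$ are nonpositive, so each tends to zero, uniformly in $s$.

Now $\|\bu\|_*=\sqrt{-G_2(\bu)}$ is a continuous seminorm on $L^1$. For $\vartheta\in C_c^\infty(0,1)$, the mollification $\int\vartheta(s)\dot\theta_{s,\tau}\,ds$ converges to $\dot\vartheta$ in $L^1$. Hence
\[
\|\dot\vartheta\be_j\|_*\le\limsup_{\tau\to0}\int|\vartheta(s)|\,\|\dot\theta_{s,\tau}\be_j\|_*\,ds=0 .
\]
Such drives span a dense subspace of $\mathcal Z$, so $G_2=0$ on $\mathcal Z$.

On $\mathcal D\cap\mathcal Z$ our assumption now gives $G_3=0$ and $G_4\le0$. This intersection is dense in $\mathcal Z$, since $\mathcal Z$ is closed and has finite codimension. Thus
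\begin{equation}
G_2=0,\qquad G_4\le0\qquad\text{on }\mathcal Z .
\label{orders}
\end{equation}

\medskip
{\it Step 2: the spin dipole does not respond.} Fix $t_*\in(0,1)$. Take $\bu_\pm=\dot{\boldsymbol\theta}_\pm$, where $\boldsymbol\theta_-$ and $\boldsymbol\theta_+$ are test functions on $(0,t_*)$ and $(t_*,1)$, respectively. Let $\Psi$ be the solution driven by $a\bu_-+b\bu_+$. By Eq.~(\ref{probe}), the coefficient of $ab$ in $G$ is $-\kappa\int\boldsymbol\theta_+\cdot\partial_a\av{\mathbf B}_\Psi\,dt$. Here and below, $\partial_a$ and $\partial_b$ are evaluated at $a=b=0$. This coefficient vanishes by Eq.~(\ref{orders}), for every $\boldsymbol\theta_+$. Therefore $\partial_a\av{B_j}_\Psi=0$ on $[t_*,1]$. Equation~(\ref{dipole}) then gives
\begin{equation}
\partial_a\av{\tilde p_jF_3}_\Psi=\kappa\,\partial_a\av{i[M,B_j]}_\Psi\qquad\text{at }t=t_* .
\label{cancel}
\end{equation}

\medskip
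{\it Step 3: a pulse that weakens the gradient.} We use two devices from magnetic resonance: the reduction of a magnetic moment by a fast oscillating field \cite{Haroche}, and the cancellation of second-order terms in a time-symmetric cycle \cite{WR}. Choose a nonzero real $\alpha\in C_c^\infty(0,\frac14)$ that is odd about $\frac18$. Define
\[
\boldsymbol\Theta(s)=\alpha(s)\be_1+\alpha(s-\tfrac14)\be_2\quad(0\le s\le\tfrac12),
\qquad\boldsymbol\Theta(1-s)=\boldsymbol\Theta(s),
\]
and let $\mathbf v_\tau=\frac d{dt}\boldsymbol\Theta((t-t_*)/\tau)$. This pulse lies in $\mathcal Z$, and its $L^1$ norm does not depend on $\tau$. For small $\tau$ it ends before $\bu_+$ begins.

Let $\psi$ be driven by $a\bu_-+b\bu_++\eta\mathbf v_\tau$, and call the gain $G(a,b,\eta)$. By (b), we may let $(a,b,\eta)$ range over a complex polydisc that does not depend on $\tau$. In what follows, all $O$ bounds are uniform on this polydisc and all limits are pointwise.

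The pulse acts along one axis at a time. Thus Eqs.~(\ref{D}) and (\ref{T}) apply to $\phi=W^{-1}\psi$, with $W=e^{-i\eta\boldsymbol\Theta\cdot\bF}$. Call the resulting operators $D(s)$ and $T(s)$, where $t=t_*+\tau s$. Their coefficients are symmetric under $s\mapsto1-s$. The sine terms average to zero, and the two axes contribute opposite multiples of $Q$. At the level of coefficients, therefore,
\begin{equation}
\int_0^1D\,ds=\kappa\beta(\eta)M,\qquad\int_0^1T\,ds=0,\qquad
\beta(\eta)=2\int(1-\cos\eta\alpha)\,ds=\beta_2\eta^2+O(\eta^4),
\label{avg}
\end{equation}
with $\beta_2=\int\alpha^2ds>0$. Write $\Psi_*=\Psi(t_*)$. We need three facts as $\tau\to0$.

First, $\phi\to\Psi_*$ in $\Sigma$, uniformly during the pulse. Indeed, $W\Psi_*$ solves the Duhamel equation for $\psi$ with $H_0$ and $\mathcal R$ deleted. The term $\mathcal R$ contributes $O(\tau^{1/4})$ by Eq.~(\ref{tri1}). The group $e^{-itH_0}$ tends to the identity uniformly on bounded subsets of the finite-dimensional space of spinors $A\Psi_*$, with $A$ a constant matrix. Gronwall's inequality, with weight $|\eta\mathbf v_\tau|$, gives the claim.

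Second, the gain $\Delta J$ during the pulse is $O(\tau^2)$, and $\Delta J/\tau^2\to0$. Write $T(s)=\sum T_{jl}(s)\tilde x_jF_l$, and put $\mathcal T_{jl}(s)=\int_0^sT_{jl}$. By Eq.~(\ref{avg}) and symmetry, $\mathcal T_{jl}$ vanishes at both ends and is odd under $s\mapsto1-s$. Integration by parts and Eq.~(\ref{Ehr}) give
\[
\Delta J=-\tau^2\int_0^1\sum_{j,l}\mathcal T_{jl}(s)
\Big(\av{\tilde p_jF_l}_\phi+\av{i[D(s)-\kappa M,\tilde x_jF_l]}_\phi\Big)\,ds .
\]
The expectations are continuous on $\Sigma$ and bounded on bounded sets. By the first fact they converge to functions of $s$ that are even under $s\mapsto1-s$. The integral therefore tends to zero.

Third, after the pulse,
\begin{equation}
\|\psi-\Psi\|_2=O(\tau),\qquad
\tau^{-1}(\psi-\Psi)\to\kappa\beta(\eta)\,\zeta\quad\text{in }L^2,
\label{zeta}
\end{equation}
where $\zeta$ solves the equation linearized along $\Psi$ with $\zeta(t_*)=-iM\Psi_*$. To see this, put $z=\phi-\Psi$. The source $D\phi$ has $L^1L^2$ norm $O(\tau)$, so (c) gives the first bound. During the pulse, $\mathcal R(\phi)-\mathcal R(\Psi)$ contributes only $O(\tau^{5/4})$, by Eq.~(\ref{tri2}). The first fact and Eq.~(\ref{avg}) then give
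\[
z(t_*+\tau)/\tau\to-i\kappa\beta M\Psi_*\quad\text{in }L^2 .
\]
After the pulse $\|z\|_{\mathcal X}\to0$, by the first fact and (c). By Eq.~(\ref{tri2}), the terms nonlinear in $z$ have $L^1L^2$ norm at most $C\|z\|_{\mathcal X}\|z\|_{L^\infty L^2}=o(\tau)$. This proves Eq.~(\ref{zeta}).

Let $\delta_\zeta$ denote the first variation in the direction $\zeta$, and put $\Lambda(a,b)=\int\bu_+\times\delta_\zeta\bS\,dt$. The gain before $t_*$ does not depend on $\eta$. The second and third facts thus yield
\begin{equation}
\frac{G(a,b,\eta)-G(a,b,0)}\tau\to\kappa\beta(\eta)\,b\,\Lambda(a,b),
\qquad\frac{G(0,0,\eta)}{\tau^2}\to0 .
\label{limits}
\end{equation}
Both quotients are holomorphic and uniformly bounded on the polydisc. By Cauchy's formula, their Taylor coefficients converge as well.

\medskip
{\it Step 4: the precession term does not respond.} Return to real amplitudes. Average the inequality $G_4(a\bu_-+b\bu_++\eta\mathbf v_\tau)\le0$ over the sign of $\eta$. The result has the form
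\[
A_4(a,b)+\eta^2\,\Gamma_\tau(a,b)+\eta^4\Delta_\tau\le0,
\]
where $A_4$ is quartic and independent of $\tau$, and $\Gamma_\tau$ is quadratic. By homogeneity it holds for all real $a,b,\eta$. Equation~(\ref{limits}) gives $\Delta_\tau/\tau^2\to0$ and
\[
\Gamma_\tau/\tau\to\Gamma(a,b)=\kappa\beta_2\,b\,(a\,\partial_a\Lambda+b\,\partial_b\Lambda).
\]
Set $\eta^2=\lambda/\tau$ and let $\tau\to0$. Then $A_4+\lambda\Gamma\le0$ for every $\lambda>0$, so $\Gamma\le0$. A semidefinite form in $(a,b)$ with no $a^2$ term has no $ab$ term. Hence $\partial_a\Lambda=0$.

At $b=0$, the linearization of Eq.~(\ref{probe}) reads
\[
\Lambda(a,0)=-\kappa\int\boldsymbol\theta_+\cdot\delta_\zeta\av{\mathbf B}\,dt .
\]
It holds for variations in $\Sigma$, and extends to $\zeta(t_*)\in L^2$ by (c). As $\boldsymbol\theta_+$ is arbitrary, $\partial_a\delta_\zeta\av{B_j}=0$ on $(t_*,1)$. The function $\delta_\zeta\av{B_j}$ is bounded, holomorphic in $a$ and continuous in $t$. Its $a$-derivative is therefore continuous up to $t_*$. At that time $\delta_\zeta\av{B_j}=\av{i[M,B_j]}_\Psi$. So the right side of Eq.~(\ref{cancel}) vanishes, and
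\begin{equation}
\partial_a\av{\tilde p_jF_3}_\Psi(t_*)=0\qquad\text{for every }\boldsymbol\theta_- .
\label{current}
\end{equation}

\medskip
{\it Step 5: the spin current must respond.} In Eq.~(\ref{current}) take $j=1$ and $\boldsymbol\theta_-=\theta_{t_*-2\tau,\tau}\,\be_2$, and let $\tau\to0$. By Eq.~(\ref{kick}), $\partial_a\Psi(t_*)\to i\kappa B_1\psi^0(t_*)$ in $L^2$. Because $\psi^0(t_*)\in\Sigma$, the first variation of $\av{\tilde p_1F_3}$ is continuous for variations in $L^2$. In the limiting direction, $\av{p_1F_3}$ varies by $\kappa\av{F_3^2}$, $P_1$ varies by $\kappa S_3$, and $S_3$ does not vary. Since $c^2=c$,
\[
0=\av{F_3^2}-cS_3^2=\|(F_3-cS_3)\psi^0(t_*)\|_2^2 .
\]
The time $t_*$ was arbitrary. By continuity, $\psi^0(t)$ therefore lies in one fixed eigenspace of $F_3$ for $0<t<1$.

The operator $h$ preserves this eigenspace. So does $\mathcal N$, by phase and rotation invariance. The operator
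\[
M=\tfrac12\big[(\tilde x_1-i\tilde x_2)F_++(\tilde x_1+i\tilde x_2)F_-\big]
\]
maps it into the orthogonal eigenspaces. The equation of motion thus requires $M\psi^0=0$. The two terms lie in different eigenspaces, so $F_+\psi^0=F_-\psi^0=0$ almost everywhere. For $f\ge1/2$ the matrices $F_\pm$ have no common null vector. Hence $\psi^0=0$, which contradicts the normalization and proves the Lemma.

\end{document}
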